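\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sq}{Sq}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Self-maps of $\SU(5)$ and a conjecture of \=Oshima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the group of homotopy classes of self-maps of $\SU(5)$ has nilpotency class $3$.
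This disproves \=Oshima's conjecture that, for a compact simple Lie group, the class is at least the rank.
We also determine which endomorphisms of the cohomology of $\SU(5)$ are induced by self-maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, and let $\mathrm{map}_*(G,G)$ be the space of its pointed self-maps.
Pointwise multiplication makes $[G,G]=\pi_0\mathrm{map}_*(G,G)$ a group, the self homotopy group of $G$.
The higher homotopy groups of $\mathrm{map}_*(G,G)$, which Maruyama-\=Oshima \cite{MO} computed in low degrees for groups of rank $2$, are abelian.
The group $[G,G]$ usually is not.
By G.~W.~Whitehead \cite{W} it is nilpotent, and its class $\nil[G,G]$ is at most the Lusternik-Schnirelmann category $\cat G$.
Here a nontrivial abelian group has class $1$, and a point has category $0$.
\=Oshima \cite{O} proposed the following lower bound (see also \cite{KK}).

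\medskip

{\sc Conjecture.} {\it If $G$ is simple, then $\nil[G,G]\ge\rank G$.}

\medskip

We recall the work closest to ours.

(i) The groups $[G,G]$ were computed by Mimura-\=Oshima \cite{MiO} for $\SU(3)$ and $\Sp(2)$, and by \=Oshima \cite{O} for $G_2$.
Further nontrivial commutators were found by \=Oshima-Yagita \cite{OY}.
Kono-\=Oshima \cite{KO} listed all $G$ for which $[G,G]$ is abelian, and their list confirms the conjecture in rank $2$.

(ii) Hamanaka-Kishimoto-Kono \cite{HKK} used the groups $\PU(p)$, with $p$ prime, to show that $\nil[G,G]$ is unbounded.
Kishimoto-Kono \cite{KK} then proved the conjecture for $\PU(p)$.

(iii) Singhof \cite{S} proved that $\cat\SU(n)=n-1$.
For $\SU(n)$ the conjecture therefore says that Whitehead's bound is attained.

Our main result shows that the conjecture is false.

\medskip

{\sc Theorem 1.} $\nil[\SU(5),\SU(5)]=3$, {\it whereas} $\rank\SU(5)=4$.

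\medskip

Thus the conjecture fails for $\SU(5)$, although it holds for the locally isomorphic group $\PU(5)$.
We do not decide it for $\SU(n)$ with $n\ge6$.

For the proof we have to know how self-maps act on $H^*(\SU(5);\bZ)=\Lambda(x_3,x_5,x_7,x_9)$.
A self-map $f$ multiplies the generator $x_k$ by an integer $d_k(f)$.

\medskip

{\sc Theorem 2.} {\it Integers $d_3,d_5,d_7,d_9$ are the numbers $d_k(f)$ of a self-map $f$ of $\SU(5)$ if and only if}
$$
d_5\equiv d_3\pmod 2,\qquad d_7\equiv d_3\pmod{12},\qquad d_9\equiv d_5\pmod{24}.
$$

\medskip

The maps from the generating complex $\Sigma\CP^4$ to $\SU(5)$ realize a larger lattice, in which $d_7\equiv d_3$ holds only modulo $6$.
The additional factor $2$ in Theorem 2 is used in the last step of the proof that $\nil[\SU(5),\SU(5)]\le3$.

In Section 2 we show that a commutator of length $n-1$ in $[\SU(n),\SU(n)]$ comes from a class on the top cell which vanishes in $\U(2n-1)$.
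Theorem 2 is proved in Section 3.
In Section 4 we find that for $n=5$ at most one such class is nonzero. It is a composite with Toda's element $\kappa$.
In Section 5 we construct a crossed homomorphism on $[\SU(5),\SU(5)]$ by means of topological modular forms.
It detects this class, and it vanishes on all commutators of length $4$.

\section{Preliminaries}

We use the same letter for a map and its homotopy class.
In a group we put $[a,b]=aba^{-1}b^{-1}$, and we call $[f_k,[\cdots[f_2,f_1]\cdots]]$ a {\it commutator of length $k$}.
The class of the group is less than $k$ if and only if all of these are trivial.
Elements of homotopy groups of spheres are named as in Toda \cite{T}, and a subscript $(p)$ means localization at $p$.

The subgroup $\U(k)\subset\U(n)$ acts on the first $k$ coordinates.
For $A\in\U(n)$ put
$$
A'=A\cdot\mathrm{diag}(\det A^{-1},1,\dots,1)\in\SU(n).
$$
For a line $L\subset\bC^n$ and $z\in\s^1$, let $R(L,z)$ be the unitary map which is $z$ on $L$ and $1$ on $L^\perp$.
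With the first axis as the base point of $\CP^{n-1}$, we obtain the usual map
$$
r:\Sigma\CP^{n-1}\to\SU(n),\qquad r(L\wedge z)=R(L,z)'.
$$

We recall some facts on Stiefel manifolds from \cite{J}.
For $1\le k<n$, the map $r$ identifies $\Sigma(\CP^{n-1}/\CP^{k-1})$ with the $(4k+3)$-skeleton of $\U(n)/\U(k)$.
The cohomology of $\U(n)/\U(k)$ is an exterior algebra on classes $x_{2l+1}$ with $k\le l<n$, and modulo $2$
\begin{equation}\label{sq}
\Sq^{2t}x_{2l+1}=\binom{l}{t}x_{2l+2t+1}.
\end{equation}
Let $\Delta$ be the boundary operator of the bundle $\U(n)/\U(k)\to\U(n+1)/\U(k)\to\s^{2n+1}$.
Up to sign, $\Delta\iota_{2n+1}$ is the attaching map of the new $(2n+1)$-cell, and $\Delta(\Sigma\alpha)=\Delta\iota_{2n+1}\circ\alpha$.
If $k=n-1$ is odd, then $\Delta\iota_{2n+1}=\eta_{2n-1}$ by (\ref{sq}).

Let $F_k$ be the manifold of ordered $k$-tuples of mutually orthogonal lines in $\bC^n$.
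The next lemma refines the eigenvalue argument by which Singhof \cite{S} computed $\cat\SU(n)$.

\begin{lemma}\label{diagonal}
The reduced diagonal $\SU(n)\to\SU(n)^{\wedge(n-1)}$ is homotopic to a composite
$$
\SU(n)\xrightarrow{q}\s^{n^2-1}\to(F_{n-1})_+\wedge\s^{n-1}\to(\Sigma\CP^{n-1})^{\wedge(n-1)}\xrightarrow{r\wedge\cdots\wedge r}\SU(n)^{\wedge(n-1)}.
$$
Here $q$ has degree one, and the third map sends $(L_1,\dots,L_{n-1})\wedge z_1\wedge\cdots\wedge z_{n-1}$ to $(L_1\wedge z_1)\wedge\cdots\wedge(L_{n-1}\wedge z_{n-1})$.
\end{lemma}

\begin{proof}
Choose disjoint open intervals $I_1,\dots,I_{n-1}$ in $(0,\pi/n)$.
Let $\lambda_k:\s^1\to\s^1$ be a map of degree one which takes the arc of points with argument in $I_k$ homeomorphically onto $\s^1-\{1\}$, and takes all other points to $1$.
By functional calculus, $A\mapsto\lambda_k(A)'$ is a pointed self-map of $\SU(n)$ homotopic to the identity.
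So the reduced diagonal is homotopic to
\begin{equation}\label{deformed}
A\mapsto\lambda_1(A)'\wedge\cdots\wedge\lambda_{n-1}(A)'.
\end{equation}

Let $O\subset\SU(n)$ be the open set of matrices which have, for every $k$, an eigenvalue with argument $t_k\in I_k$.
The map (\ref{deformed}) is trivial outside $O$.
For $A\in O$ the remaining eigenvalue has argument $-\sum t_k\in(-\pi,0)$.
Hence $A$ has exactly one eigenvalue in each arc, and this eigenvalue is simple.
If $L_k$ is its eigenline and $z_k$ is its image under $\lambda_k$, then $\lambda_k(A)=R(L_k,z_k)$.
The coordinates $L_k,z_k$ identify the one-point compactification $O^+$ with $(F_{n-1})_+\wedge\s^{n-1}$.

Finally, $O$ lies in the open cell
$$
D=\{\exp(\sqrt{-1}H)\mid H=H^*,\ \mathrm{tr}\,H=0,\ \|H\|<\pi\}
$$
of $\SU(n)$. So the collapse onto $O^+$ factors through the collapse $q$ onto $D^+=\s^{n^2-1}$.
\end{proof}

\begin{prop}\label{top}
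Let $n\ge3$. Every commutator of length $n-1$ in $[\SU(n),\SU(n)]$ has the form $\Phi\circ q$, where $\Phi$ belongs to the kernel of
$\pi_{n^2-1}(\SU(n))\to\pi_{n^2-1}(\U(2n-1))$.
\end{prop}

\begin{proof}
Given self-maps $f_1,\dots,f_{n-1}$, write $a_k=f_k(r(L_k\wedge z_k))$.
By Lemma \ref{diagonal} their commutator is $\Phi\circ q$, where $\Phi$ factors through the map
\begin{equation}\label{flagcomm}
[a_{n-1},[\cdots[a_2,a_1]\cdots]]:(F_{n-1})_+\wedge\s^{n-1}\to\SU(n).
\end{equation}
The innermost commutator $[a_2,a_1]$ is defined on $(F_2)_+\wedge\s^2$.
This complex has only even-dimensional cells, and its dimension is $4n-4$.
Since $\pi_{2l}(\U(2n-1))=0$ for $l\le2n-2$, there is a pointed null-homotopy of $[a_2,a_1]$ in $\U(2n-1)$.
Substituting it into (\ref{flagcomm}), we obtain a null-homotopy of that map in $\U(2n-1)$.
\end{proof}

From now on $G=\SU(5)$.

\section{$[\SU(5),\SU(5)]\to\mathrm{End}\,H^*(\SU(5))$}

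This section contains the proof of Theorem 2.
Let $V$ be the universal vector bundle over $BG$, let $c_l=c_l(V)$, and let $y_l\in H^{2l}(\Sigma G)$ be the restriction of $c_l$ to $\Sigma G\subset BG$.
We take $x_{2l-1}$ to be the desuspension of $y_l$.
These classes are primitive, so
$$
d=(d_3,d_5,d_7,d_9):[G,G]\to\bZ^4
$$
is a homomorphism.

Let $b_k\in K^{-1}(G)=\widetilde K(\Sigma G)$ be the restriction of $\Lambda^kV-\binom5k$.
From $2\Lambda^2V=V^2-\psi^2V$ we get $\ch_l(\Lambda^2V)\equiv(5-2^{l-1})\ch_l(V)$ modulo decomposables.
The bundles $\Lambda^3V$ and $\Lambda^4V$ are dual to $\Lambda^2V$ and $V$.
Since products vanish in $\widetilde H^*(\Sigma G)$, we have the following table.
$$
\begin{array}{|c|r|r|r|r|}\hline
 & l=2 & l=3 & l=4 & l=5\\ \hline
b_1 & 1 & 1 & 1 & 1\\ \hline
b_2 & 3 & 1 & -3 & -11\\ \hline
b_3 & 3 & -1 & -3 & 11\\ \hline
b_4 & 1 & -1 & 1 & -1\\ \hline
\end{array}
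$$
\begin{center}
Table 1 : the coefficient of $y_l$ in $c_l(b_k)$
\end{center}

\begin{lemma}\label{primitive}
For $f\in[G,G]$ there are integers $m_1,\dots,m_4$ such that $f^*b_1=\sum m_kb_k$.
\end{lemma}

\begin{proof}
By Hodgkin \cite{H}, $K^*(G)$ is the exterior algebra on $b_1,\dots,b_4$.
Thus $f^*b_1=\sum m_kb_k+w$, where $w$ is a combination of triple products.
The Chern characters of the $b_k$ and of $f^*b_1$ lie in $H^{\le9}(G;\bQ)$, while that of $w$ lies in $H^{\ge15}(G;\bQ)$.
So $\ch w=0$, and $w=0$ because $K^*(G)$ is torsion free.
\end{proof}

We need the following restriction on these integers.

\begin{prop}\label{parity}
In Lemma \ref{primitive}, $m_2+m_3$ is even.
\end{prop}

We first deduce Theorem 2 from it.

\subsection{The image of $d$}

By Lemma \ref{primitive} and Table 1, a self-map satisfies
$$
d_5-d_3=-2(m_2+2m_3+m_4),\quad d_7-d_3=-6(m_2+m_3),\quad d_9-d_5=-12(m_2-m_3).
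$$
So the congruences of Theorem 2 are necessary, by Proposition \ref{parity}.

For the converse we exhibit four maps.
The identity and complex conjugation have $d=(1,1,1,1)$ and $d=(1,-1,1,-1)$.
Let $u_{2l-1}$ be a generator of $\pi_{2l-1}(G)\cong\bZ$ for $2\le l\le5$.
By Bott's integrality theorem we may choose it so that $x_{2l-1}$ takes the value $(l-1)!$ on it.
Hence the projection $G\to\s^9$ followed by $u_9$ has $d=(0,0,0,24)$.

Write $X=\SU(5)/\SU(3)=Y\cup_\phi e^{16}$, where $Y=\s^7\cup e^9$.
As $\pi_8(G)=0$, the map $u_7$ has an extension $\overline u:Y\to G$.
The manifold $X$ is the sphere bundle of an $8$-plane bundle over $\s^9$, and $\pi_8(\SO(8))\cong\bZ_2^3$ by \cite{Ke}.
Pulling the bundle back along a map of degree $2$, we get a map $\s^7\times\s^9\to X$ of degree $\pm2$, which we make cellular.
By the relative Hurewicz theorem it induces multiplication by $\pm2$ from $\pi_{16}(\s^7\times\s^9,\s^7\vee\s^9)\cong\bZ$ to $\pi_{16}(X,Y)\cong\bZ$.
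Therefore $2\phi$ is a Whitehead product, and $2(\overline u\circ\phi)=0$ in $\pi_{15}(G)$.
This means that the pointwise square of $\overline u$ extends over $X$.
The composite $G\to X\to G$ has $d=(0,0,12,m)$ for some $m$, and $24$ divides $m$ by the necessity already shown.

These four vectors generate the lattice in Theorem 2. \qed

\medskip

Note that $[\Sigma\CP^4,G]\cong\widetilde K^{-1}(\Sigma\CP^4)$ for dimensional reasons.
So $r^*b_2$ is represented by a map $\Sigma\CP^4\to G$.
By Table 1 and Theorem 2, this map has no extension over $G$.

\subsection{Proof of Proposition \ref{parity}}

Cohomology in this subsection has coefficients in $\bZ_2$.
Let $B=\Sigma G\cup C(G*G)\subset BG$ be the projective plane of $G$.
We use the following facts \cite{BT}.
There is an isomorphism of modules over the Steenrod algebra
$$
H^*(B,\Sigma G)\cong\widetilde H^*(\Sigma G)\otimes\widetilde H^*(\Sigma G).
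$$
Under it, the coboundary of the pair is the reduced coproduct of $H^*(G)$, and $y_k\otimes y_l$ maps to $c_kc_l\in H^*(B)$.
Classes of positive degree in $H^*(B)$ annihilate $H^*(B,\Sigma G)$, since they vanish on the cone.

In degrees $12$, $14$ and $16$ the relative group has a basis consisting of classes $y_k\otimes y_l$.
The image of the coboundary is spanned by $y_2\otimes y_4+y_4\otimes y_2$ in degree $12$, and by $y_3\otimes y_5+y_5\otimes y_3$ in degree $16$.
Thus in $H^*(B)$ the classes $c_2c_4$, $c_3^2$, $c_3c_5$, $c_4^2$ are linearly independent, and all triple products of the $c_l$ vanish.
By (\ref{sq}), the only nonzero values of $\Sq^2$ and $\Sq^4$ on the $y_l$ are
\begin{equation}\label{sqy}
\Sq^2y_2=y_3,\qquad\Sq^2y_4=y_5,\qquad\Sq^4y_3=y_5.
\end{equation}

Put $\xi=\sum m_k\Lambda^kV$.
By Lemma \ref{primitive}, the classifying map $B\to B\SU$ of the stable class of $\xi$ is homotopic on $\Sigma G$ to the adjoint $\Sigma G\to BG\subset B\SU$ of $f$.
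We may therefore deform it to a map of pairs $(B,\Sigma G)\to(B\SU,BG)$.
The group $H^*(B\SU,BG)$ is the ideal $(c_6,c_7,\dots)$ of $H^*(B\SU)$, and in this ideal the Wu formula gives
$$
\Sq^4c_6=c_2c_6,\qquad\Sq^2c_6=c_7,\qquad\Sq^4c_7+\Sq^2c_8=c_2c_7.
$$
Hence the images $C_l\in H^{2l}(B,\Sigma G)$ of $c_l$, for $l\ge6$, satisfy
\begin{equation}\label{wu}
\Sq^4C_6=0,\qquad\Sq^2C_6=C_7,\qquad\Sq^4C_7=\Sq^2C_8.
\end{equation}

Let $a$ be the coefficient of $y_3\otimes y_3$ in $C_6$, and $a'$ the coefficient of $y_4\otimes y_4$ in $C_8$.
By (\ref{sqy}), the first two equations of (\ref{wu}) force
\begin{align*}
C_6&=a\,(y_2\otimes y_4+y_3\otimes y_3+y_4\otimes y_2),\\
C_7&=a\,(y_2\otimes y_5+y_3\otimes y_4+y_4\otimes y_3+y_5\otimes y_2).
\end{align*}
The third equation then reads
$$
a\,(y_4\otimes y_5+y_5\otimes y_4)=a'\,(y_4\otimes y_5+y_5\otimes y_4),
$$
so $a=a'$.

Since $C_l$ maps to $c_l(\xi)\in H^*(B)$, the number $a$ is the coefficient of $c_3^2$, and $a'$ is the coefficient of $c_4^2$, in the total Chern class $c(\xi)$ on $BG$.
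We find these coefficients by specializing the integral polynomial $c(\Lambda^2V)$.
Take as Chern roots of $V$ two zeros and the three products of a variable $t$ with the cube roots of unity.
Then $c(V)=1+c_3$ and
$$
c(\Lambda^2V)=(1-c_3)(1+c_3)^2.
$$
Next take one zero and the four products of $t$ with the fourth roots of unity.
Then $c(V)=1+c_4$ and
$$
c(\Lambda^2V)=(1-4c_4)(1+c_4).
$$
Dual bundles have the same Chern classes modulo $2$.
Put $M=\sum m_k$ and $N=m_2+m_3$.
Modulo $2$, the two specializations of $c(\xi)$ are $(1+c_3)^{M+2N}$ and $(1+c_4)^M$.
Therefore
$$
0=a-a'\equiv\binom{M+2N}{2}-\binom M2\equiv N\pmod 2.
$$
This proves Proposition \ref{parity}, and with it Theorem 2. \qed

\section{$\pi_{24}(\SU(5))\to\pi_{24}(\U(9))$}

Let $\omega\in\pi_{10}(\U(5))=\pi_{10}(G)$ be the characteristic element of the bundle $\U(6)\to\s^{11}$.
Our aim in this section is the following.

\begin{prop}\label{kernel}
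The kernel of $\pi_{24}(G)\to\pi_{24}(\U(9))$ is $\{0,\ \omega\circ\kappa_{10}\}$.
\end{prop}

We shall see in Section 5 that $\omega\circ\kappa_{10}\ne0$.
The groups and relations in Table 2 are taken from \cite[Chapters V, VII, X, XIII and XIV]{T}.
There $\pi^s_k$ is the $k$-th stable stem and $H$ is the Hopf invariant.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|}\hline
\text{group} & \text{structure} & \text{relations}\\ \hline
\pi_{25}(\s^{11}) & \bZ_{16}\{\sigma_{11}^2\}\oplus\bZ_2\{\kappa_{11}\} & \kappa_{11}=\Sigma\kappa_{10}\\ \hline
\pi_{25}(\s^{13}) & \bZ_2\{\Sigma\theta\} & H(\theta)=\eta_{23}\\ \hline
\pi_3^s & \bZ_8\{\nu\}\oplus\bZ_3\{\alpha_1\} & \eta^3=4\nu\\ \hline
\pi_5^s & 0 & \\ \hline
\pi_7^s & \bZ_{16}\{\sigma\}\oplus\bZ_{15} & \\ \hline
\pi_8^s & \bZ_2^2\{\overline\nu,\varepsilon\} & \\ \hline
\pi_9^s & \bZ_2^3\{\eta\overline\nu,\eta\varepsilon,\mu\} & \\ \hline
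\pi_{10}^s & \bZ_2\{\eta\mu\}\oplus\bZ_3\{\beta_1\} & \nu\sigma=0\\ \hline
\pi_{13}^s & \bZ_3\{\alpha_1\beta_1\} & \\ \hline
\end{array}
$$
\begin{center}
Table 2 : homotopy groups of spheres
\end{center}

\medskip

Put $W_m=\U(m)/\U(5)$, and write $i$ for each of the inclusions $\s^{11}=W_6\to W_m$.
In the bundle $\s^{11}\to W_7\to\s^{13}$ we have $\Delta\iota_{13}=\eta_{11}$.
In the bundle $\s^{15}\to\U(9)/\U(7)\to\s^{17}$ we have $\Delta\iota_{17}=\eta_{15}$.

\subsection{$\pi_{25}(W_9)$}

\begin{lemma}\label{cell15}
In the bundle $W_7\to W_8\to\s^{15}$ we have $\Delta\iota_{15}=\pm i_*\alpha_1(11)$.
In particular, some $s\in\pi_{15}(W_8)$ projects to $3\iota_{15}$.
\end{lemma}

\begin{proof}
Since $\Delta\eta_{13}=\eta_{11}^2\ne0$, we can write $\Delta\iota_{15}=i_*\gamma$ with $\gamma\in\pi_{14}(\s^{11})=\pi_3^s$.
So there is a map $\s^{11}\cup_\gamma e^{15}\to\Sigma(\CP^7/\CP^4)$ of degree $\pm1$ on both cells.
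The fifth power of the reduced Hopf bundle defines a class in $\widetilde K(\CP^7/\CP^4)$ with Chern character
$$
(e^x-1)^5=x^5+\tfrac52x^6+\tfrac{10}3x^7.
$$
Pulling it back, we see that the complex $e$-invariant of $\gamma$ is $\pm10/3\in\bQ/\bZ$, an element of order $3$.
The kernel of this invariant on $\pi_3^s$ is $\{0,\eta^3\}$ by \cite[\S7]{A}.
Thus $\gamma\equiv\pm\alpha_1$ modulo $\eta^3$.
The lemma follows, because $i_*\eta_{11}=0$ in $W_7$.
\end{proof}

\begin{lemma}\label{bottom}
$i_*:\pi_{25}(\s^{11})\to\pi_{25}(W_9)$ is surjective.
\end{lemma}

\begin{proof}
In the bundle $W_7\to\s^{13}$ we have $\Delta(\Sigma\theta)=\eta_{11}\circ\theta$.
By \cite[Proposition 2.2]{T},
$$
H(\eta_{11}\circ\theta)=\Sigma(\eta_{10}\wedge\eta_{10})\circ H(\theta)=\eta_{21}^3\ne0.
$$
So $\Delta$ is injective on $\pi_{25}(\s^{13})$, and
\begin{equation}\label{W7}
\pi_{25}(W_7)=i_*\pi_{25}(\s^{11}).
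\end{equation}

The bundle $\U(9)/\U(7)\to\s^{17}$ gives an exact sequence
$$
\pi_9^s\xrightarrow{\eta}\pi_{10}^s\to\pi_{25}(\U(9)/\U(7))\to\pi_8^s\xrightarrow{\eta}\pi_9^s.
$$
By Table 2 the middle group vanishes at the prime $2$.
Together with (\ref{W7}) and the bundle $W_7\to W_9\to\U(9)/\U(7)$, this proves the lemma at $2$.

Among the groups $\pi_{25}(\s^k)$ for $k=11,13,15,17$, the only odd torsion is $\bZ_3\{\beta_1\}$, for $k=15$.
By Lemma \ref{cell15}, its generator has boundary $\pm i_*(\alpha_1(11)\circ\beta_1(14))$ in $\pi_{24}(W_7)$.
This is nonzero, since $\alpha_1\beta_1\ne0$ and the kernel of $i_*$ is a quotient of $\pi_{25}(\s^{13})\cong\bZ_2$.
Hence $\pi_{25}(W_8)$ and $\pi_{25}(W_9)$ vanish at all odd primes.
\end{proof}

\subsection{$\pi_{25}(W_9)\to\pi_{25}(W_{10})$}

\begin{lemma}\label{sigma}
$i_*\sigma_{11}^2=0$ in $\pi_{25}(W_{10})$.
\end{lemma}

\begin{proof}
We localize at $2$.
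Since $\pi_{18}(\s^{13})=0$, the group $\pi_{18}(W_8)$ is generated by $i_*\sigma_{11}$ and $s\circ\nu_{15}$.
The same elements generate $\pi_{18}(W_9)$, because $\Delta\eta_{17}\in\pi_{17}(W_8)$ projects to $\eta_{15}^2\ne0$.
So the $19$-cell of $W_{10}$ is attached by a class
$$
a\cdot i_*\sigma_{11}+b\cdot s\circ\nu_{15}.
$$
For $\gamma\in\pi_{18}(W_9)$ consider $\Sq^8x_{11}\in H^{19}(W_9\cup_\gamma e^{19};\bZ_2)\cong\bZ_2$.
This is additive in $\gamma$.
It is nonzero for $i_*\sigma_{11}$, and it is zero for $s\circ\nu_{15}$ since $s^*x_{11}=0$.
In $W_{10}$ we have $\Sq^8x_{11}=x_{19}$ by (\ref{sq}).
Therefore $a$ is a unit, and in $W_{10}$ the class $i_*\sigma_{11}$ is a multiple of $s\circ\nu_{15}$.
Now compose with the suspension $\sigma_{18}$ and use $\nu_{15}\circ\sigma_{18}=0$.
\end{proof}

\noindent{\it Proof of Proposition \ref{kernel}. }
The kernel is the image of the boundary operator $\partial:\pi_{25}(W_9)\to\pi_{24}(\U(5))=\pi_{24}(G)$, and $\partial$ factors through $\pi_{25}(W_{10})$.
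By Lemmas \ref{bottom} and \ref{sigma} this image is generated by $\partial i_*\kappa_{11}=\omega\circ\kappa_{10}$, which has order at most $2$.
\qed

\section{$\nil[\SU(5),\SU(5)]$}

By Propositions \ref{top} and \ref{kernel}, a commutator of length $4$ in $[G,G]$ is either trivial or equal to $\omega\circ\kappa_{10}\circ q$.
In the first two subsections we exclude the second possibility.
All spectra there are localized at $2$.

We use two facts on the spectrum $\tmf$ of topological modular forms.
The first is that string bundles are $\tmf$-orientable (Ando-Hopkins-Rezk; see \cite[Chapter 10]{DFHH}).
We apply it as follows.
For a connected finite complex $Z$, the action of the orthogonal group on the sphere gives a homomorphism $J:[Z,\SO]\to\tmf^0(Z)^\times$.
If $\tau:Z\to\SO$ is null-homotopic on the $4$-skeleton, then it lifts to the $3$-connected cover of $\SO$.
The bundle over $\Sigma Z$ with clutching function $\tau$ is then a string bundle.
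Comparing its Thom class over the two cones, we obtain $J(\tau)=1$.

The second fact is the computation \cite{Ba,BR}
\begin{equation}\label{tmf}
\pi_{15}\tmf=\bZ_2\{\eta\kappa\},\qquad\pi_{17}\tmf/\eta\,\pi_{16}\tmf=\bZ_2\{\nu\kappa\}.
\end{equation}
Here $\eta$, $\nu$ and $\kappa$ are the images of the stable classes of the same names, and $2\kappa=0$.

\subsection{A crossed homomorphism on $[G,G]$}

We start from the stable retraction of a Stiefel manifold onto its stunted projective space, which is due to James \cite{J}.
We describe it in the fibrewise language of Crabb \cite{C}.

Let $e_1,\dots,e_5$ be the standard basis of $\bC^5$, and let $P\cong\s^2$ be the space of lines $L$ in $\bC e_4\oplus\bC e_5$.
Let $E$ be the vector bundle over $P$ with fibre $\mathrm{Hom}(L,\bC^5)$, and let $\s^E$ be its fibrewise one-point compactification, with base points at infinity.
For a finite complex $Z$, the fibrewise stable maps from $\s^1$ to $\s^E$ over $Z\times P$ form the group $\{Z_+,C\}$, where
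$$
C=\Sigma^{-1}D(P^{-E})
$$
is the desuspended Spanier-Whitehead dual of the Thom spectrum of $-E$.
The spectrum $C$ has two cells. There is a cofibration
$$
\s^7\xrightarrow{i}C\xrightarrow{p}\s^9,
$$
in which $p$ is restriction to the point $\bC e_5\in P$.

For $A\in G$ and $L\in P$, the restriction $A|_L$ is a nonzero vector of $E_L$.
Let $\ell_A$ be the loop in $\s^{E_L}$ which runs from $\infty$ to $0$ along the ray through $1|_L$, and returns to $\infty$ along the ray through $A|_L$.
These loops define a stable map
$$
\rho\in\{G_+,C\}=\{G,C\}.
$$
By construction it factors through $X=G/\SU(3)$.

\begin{lemma}\label{retraction}
\begin{enumerate}
\item $\rho\circ r$ induces a stable equivalence $\Sigma(\CP^4/\CP^2)\to C$.
Thus $C\simeq\s^7\cup_\eta e^9$ and $\pi_{10}(C)=\bZ_4\{i\nu\}$.
\item $\rho\circ\omega=\pm i\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The composite $X\to C\to\s^9$ is, up to sign, the stable class of the projection $A\mapsto Ae_5$.
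So $X\to C$ is an isomorphism on $H_9$.

Let $\s^7\subset X$ be the fibre $Ae_5=e_5$, with coordinate $v=Ae_4$.
The degree of $\s^7\to C$ on $H_7$ is the intersection number of the family of loops over $\s^7\times P$ with the section $-1|_L$ of $E$.
An intersection occurs only if $A|_L=-1|_L$, that is, if $L=\bC e_4$ and $v=-e_4$.
Near this point write $L=\bC(e_4+ze_5)$, and let $t$ be the parameter on the ray.
The difference of the loop and the section is
$$
(z,v,t)\mapsto t(v+ze_5)+(e_4+ze_5)\in\bC^5.
$$
Its derivative at $(0,-e_4,1)$ is $(\dot z,\dot v,\dot t)\mapsto2\dot ze_5+\dot v-\dot te_4$, which is invertible.
So the degree is $\pm1$.
Since $\Sigma(\CP^4/\CP^2)=\s^7\cup_\eta e^9$ is the $15$-skeleton of $X$, we obtain (1).

(2) Up to sign, the image of $\omega$ in $\pi_{10}(X)$ attaches the $11$-cell of $\U(6)/\U(3)$.
There $\Sq^4x_7=x_{11}$ by (\ref{sq}).
By (1), $\rho\circ\omega$ is therefore an odd multiple of $i\nu$.
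\end{proof}

Let $\mathcal M=\{G_+,\tmf\wedge C\}=\{G,\tmf\wedge C\}$.
This is a module over $\tmf^0(G\times P)$, and hence over $\tmf^0(G)$.
For $f\in[G,G]$ let $\rho(f)\in\mathcal M$ be the Hurewicz image of $\rho\circ f$.
Let $j\in\tmf^0(G)^\times$ be the value of $J$ on the inclusion $G\to\SO$.
The class $j-1$ vanishes at the base point.

\begin{lemma}\label{crossed}
For the pointwise product of $f,g\in[G,G]$ we have
$$
\rho(fg)=\rho(f)+j^{\,d_3(f)}\rho(g).
$$
\end{lemma}

\begin{proof}
A matrix $A$ acts on $E$ by composition.
The loop $A\cdot\ell_B$ descends along the ray of $A$ and returns along the ray of $AB$.
Cancelling the two passages along the ray of $A$, we obtain a homotopy from $\ell_A*(A\cdot\ell_B)$ to $\ell_{AB}$ which is continuous in $A$, $B$ and $L$.

The map $f$ defines an automorphism of $E$ over $G\times P$.
Adding the identity of a complementary bundle, we get a map $\tau_f:G\times P\to\SO$.
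The automorphism acts on $\mathcal M$ as multiplication by $J(\tau_f)$. Hence
$$
\rho(fg)=\rho(f)+J(\tau_f)\rho(g).
$$
The $4$-skeleton of $G\times P$ is $\s^3\vee P$.
The map $\tau_f$ is trivial on $P$, and on $\s^3$ it is $d_3(f)$ times the inclusion.
So it agrees on the $4$-skeleton, up to homotopy, with $(A,L)\mapsto A^{d_3(f)}$.
By the string orientation, $J(\tau_f)=j^{\,d_3(f)}$.
\end{proof}

Applying Lemma \ref{crossed} to the equation $fg=[f,g]gf$, we obtain
\begin{equation}\label{comm}
\rho([f,g])=(j^{\,d_3(f)}-1)\rho(g)-(j^{\,d_3(g)}-1)\rho(f).
\end{equation}

\subsection{Commutators of length $4$}

Put $T=\pi_{24}(\tmf\wedge C)$.

\begin{lemma}\label{T}
\begin{enumerate}
\item $i\nu\kappa\ne0$ in $T$.
\item If the degree of a stable map $h:C\to C$ on the bottom cell is divisible by $4$, then $h_*T=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cell structure of $C$ gives the exact sequence
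$$
\pi_{16}\tmf\xrightarrow{\eta}\pi_{17}\tmf\xrightarrow{i_*}T\xrightarrow{p_*}\pi_{15}\tmf.
$$
By (\ref{tmf}) we obtain (1), and also $4T=0$.

Let $a$ be the degree of $h$ on the bottom cell.
Then $h=a\cdot1_C+w\circ p$ for some $w\in\pi_9(C)$.
For $t\in T$ it follows that $h_*t=w_*p_*t$, which is $0$ or $w\eta\kappa$.
The element $w\eta$ of $\pi_{10}(C)\cong\bZ_4$ is annihilated by $2$, so it is divisible by $2$.
As $2\kappa=0$, we get $w\eta\kappa=0$.
\end{proof}

\begin{lemma}\label{detect}
$\rho(\omega\circ\kappa_{10}\circ q)\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{retraction}\,(2) this element is $q^*(i\nu\kappa)$.
The top cell of $G$ splits off stably \cite{BS}, so $q^*:T\to\mathcal M$ is injective.
Now apply Lemma \ref{T}\,(1).
\end{proof}

\begin{lemma}\label{cube}
If $g\in[G,G]$ and $d_3(g)=0$, then $(j-1)^3\rho(g)=0$.
\end{lemma}

\begin{proof}
For any $f\in[G,G]$, the product $(j-1)^3\rho(f)$ is the pull-back of an external product along the reduced diagonal $G\to G^{\wedge4}$.
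By Lemma \ref{diagonal} it equals $q^*t(f)$, where $t(f)\in T$ is the composite
$$
\s^{24}\to(\Sigma\CP^4)^{\wedge4}\xrightarrow{(r^*(j-1))^{\wedge3}\wedge(\rho\circ f\circ r)}\tmf^{\wedge3}\wedge C\to\tmf\wedge C.
$$
The first arrow does not depend on $f$.

Since $C$ is $6$-connected, $\rho\circ g\circ r$ is trivial on $\Sigma\CP^2$.
By Lemma \ref{retraction}\,(1) there is a stable map $h:C\to C$ with $\rho\circ g\circ r=h\circ\rho\circ r$.
Thus $t(g)=h_*t(\id)$.
The degree of $h$ on the bottom cell is $d_7(g)$, which is divisible by $12$ by Theorem 2.
Hence $t(g)=0$ by Lemma \ref{T}\,(2).
\end{proof}

\begin{prop}\label{upper}
Every commutator of length $4$ in $[G,G]$ is trivial.
\end{prop}

\begin{proof}
Let $\gamma=[f_4,[f_3,[f_2,f_1]]]$ and $n_k=d_3(f_k)$.
Write $f_k=g_k\cdot\id^{n_k}$, where $\id^{n}$ is the $n$-th power map.
Then $d_3(g_k)=0$, and $\rho(f_k)=\rho(g_k)+\rho(\id^{n_k})$ by Lemma \ref{crossed}.
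Power maps commute with each other, so their contributions to (\ref{comm}) cancel, and
$$
\rho([f_2,f_1])=(j^{n_2}-1)\rho(g_1)-(j^{n_1}-1)\rho(g_2).
$$
Since $d_3$ vanishes on commutators, two more applications of (\ref{comm}) give
$$
\rho(\gamma)=(j^{n_4}-1)(j^{n_3}-1)\big((j^{n_2}-1)\rho(g_1)-(j^{n_1}-1)\rho(g_2)\big).
$$
For every integer $n$, the element $j^n-1$ is a multiple of $j-1$ in the commutative ring $\tmf^0(G)$.
So $\rho(\gamma)=0$ by Lemma \ref{cube}, and $\gamma\ne\omega\circ\kappa_{10}\circ q$ by Lemma \ref{detect}.
Propositions \ref{top} and \ref{kernel} now show that $\gamma$ is trivial.
\end{proof}

\subsection{Commutators of length $3$}

It remains to find one nontrivial commutator of length $3$.
We use an iterated Samelson product at a regular prime, following the method of Kaji-Kishimoto \cite{KaK}.

\begin{prop}\label{lower}
$\nil[G,G]\ge3$.
\end{prop}

\begin{proof}
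We have $[G,G]_{(5)}\cong[G_{(5)},G_{(5)}]$, and localization does not raise the nilpotency class \cite{HMR}.
So we may localize all spaces at $5$.
The product of the generators $u_3,u_5,u_7,u_9$ of Section 3 is then a homotopy equivalence $\s^3\times\s^5\times\s^7\times\s^9\to G$.
By \cite[Chapter XIII]{T},
$$
\pi_{10}(G)=\bZ_5\{u_3\circ\alpha_1(3)\},\qquad\pi_{14}(G)=\bZ_5\{u_7\circ\alpha_1(7)\},
$$
and $\alpha_1(3)\circ\alpha_1(10)\ne0$ in $\pi_{17}(\s^3)$. Here $\alpha_1$ denotes the $5$-primary element of the $7$-stem.

Bott \cite{B} showed that, for $n=k+l+1$, the Samelson product of generators of $\pi_{2k+1}(\U(n))$ and $\pi_{2l+1}(\U(n))$ is $k!\,l!$ times a generator of $\pi_{2n}(\U(n))\cong\bZ_{n!}$.
Taking $(k,l)=(1,3)$ and $(2,4)$, we see that $\langle u_3,u_7\rangle$ and $\langle u_5,u_9\rangle$ are nonzero at $5$.
So they generate the two groups above.
Up to units we then have
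$$
\langle u_3,\langle u_5,u_9\rangle\rangle=\langle u_3,u_7\rangle\circ\alpha_1(10)=u_3\circ\alpha_1(3)\circ\alpha_1(10)\ne0.
$$

Let $f_k$ be the projection $G\to\s^k$ followed by $u_k$.
The commutator $[f_3,[f_5,f_9]]$ is the projection $G\to\s^3\wedge\s^5\wedge\s^9$ followed by this Samelson product.
The suspension of that projection has a right homotopy inverse.
Hence it induces an injection $\pi_{17}(G)\to[G,G]=[\Sigma G,BG]$, and the commutator is nontrivial.
\end{proof}

Propositions \ref{upper} and \ref{lower} together give Theorem 1.

\end{document}
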